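\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\QZ}{\mathbb{Q}/\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\tors}{{\mathrm{tors}}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\dlog}{dlog}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Brauer groups of log canonical del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

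\begin{document}

\begin{abstract}
We determine which groups occur as Brauer groups of log terminal, of log canonical and of arbitrary normal del Pezzo surfaces over an algebraically closed field of any characteristic. On a log terminal del Pezzo surface there is at most one point at which Brauer classes can fail to be Zariski-locally trivial.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p\ge0$. The Brauer group $\Br Y=\H^2(Y,\mathbb{G}_{\mathrm m})$ of a smooth projective rational surface over $k$ is zero, but contracting curves can create Brauer classes, as on Ojanguren's singular cubic surface~\cite{Oj}. Bright~\cite{Bright} expressed these classes in terms of the intersection form of a desingularisation. He computed the Brauer groups of the del Pezzo surfaces with Du Val singularities, and showed that only singularities of types $A_7$, $A_8$ and $D_8$ can prevent a class from being Zariski-locally trivial. Here a \emph{del Pezzo surface} is any normal projective surface whose anticanonical divisor is $\Q$-Cartier and ample. Even the log terminal (klt) ones form infinitely many families, so Bright's enumeration of root systems has no direct analogue.

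For a rational surface with rational singularities, $\Br Y$ is dual to the torsion of the class group~\cite{Bright,KKS}, and over $\mathbb C$ it is therefore the first homology group of the smooth locus. For complex klt del Pezzo surfaces, Koll\'ar~\cite[Lemma~11]{KoS} showed that this group has a cyclic subgroup of index at most $3$. Xu~\cite[Corollary~1.4]{Xu}, using the classification of finite subgroups of the Cremona group, reduced the candidates to $\Z/3\times\Z/6$ and
\begin{equation}\label{eq:list}
\Z/m,\qquad \Z/2\times\Z/2m\ \ (m\text{ odd}),\qquad \Z/2\times\Z/4,\qquad(\Z/3)^2 .
\end{equation}
The Brauer groups of the surfaces with $\frac13(1,1)$ points are computed in~\cite{GS}. For $p>5$, klt del Pezzo surfaces of Picard number one can be studied by lifting to characteristic zero~\cite{ABL}. In small characteristic there are new surfaces~\cite{KM,Be,KN}, and lifting fails.

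In this article we find all the Brauer groups, in every characteristic and for every class of normal singularities; the result is Theorem~\ref{thm:main}. The Brauer groups of klt del Pezzo surfaces are exactly the groups~\eqref{eq:list}, together with
\[
(\Z/3)^3\ \text{ if }p=3,\qquad\qquad \Z/m\times(\Z/2)^r\ \text{ and }\ (\Z/4)^2\times(\Z/2)^r\ \text{ if }p=2 .
\]
Allowing log canonical singularities adds only $(\Z/2)^3$. Allowing all normal singularities gives exactly the finite Abelian groups. We also extend the statement on local triviality: on a klt del Pezzo surface all classes are Zariski-locally trivial away from a single point, and the locally trivial classes form a subgroup with cyclic quotient.

The proof uses no classification of del Pezzo surfaces or of Cremona groups. We run a minimal model program in which the boundary records the ramification of the torsion classes. This idea is due to Chan and Ingalls~\cite{CI}, and is developed in~\cite{CC}; it replaces the equivariant program when the associated cover is inseparable. Our treatment of inseparable covers adapts ideas of Reid~\cite{Reid} and of Ji and Waldron~\cite{JW}, and that of inseparable multisections is in the spirit of Witaszek~\cite{Wi}. The examples in characteristics $2$ and $3$ are variations on those of Keel and McKernan~\cite{KM} and Bernasconi~\cite{Be}.

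\section{The Brauer group of a normal ruled surface}

Intersection numbers on normal surfaces are taken in Mumford's sense. We use~\cite{Ta} for the minimal model program and the cone theorem, and~\cite{Ar62} for contracting curves to rational singularities.

A \emph{del Pezzo pair} is a log canonical pair $(Y,B)$, with $Y$ a normal projective surface and $B$ an effective $\Q$-divisor, such that $-(K_Y+B)$ is nef and big. By the negativity lemma, its image under a birational morphism to a $\Q$-factorial normal projective surface is again a del Pezzo pair, which is klt if $(Y,B)$ is. The next proposition applies both to del Pezzo pairs and to del Pezzo surfaces.

\begin{proposition}\label{prop:br}
Let $Y$ be a normal projective surface with $\H^0(Y,nK_Y)=0$ for all $n\ge1$. Let $f\colon\tilde Y\to Y$ be the minimal desingularisation, and let $\E\subset\NS\tilde Y$ be spanned by the exceptional curves. Then
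\[
\Br Y\cong\Hom\bigl((\NS\tilde Y/\E)_\tors,\QZ\bigr).
\]
\end{proposition}

\begin{proof}
The surface $\tilde Y$ is birationally ruled. Hence $\Br\tilde Y=0$, $\H^2(\tilde Y,\OO)=0$, and $\NS\tilde Y$ is unimodular. Let $\tilde Y_P$ be the base change of $\tilde Y$ to the Henselisation at a singular point $P$. As in~\cite[proof of Proposition~1]{Bright}, the Leray spectral sequence identifies $\Br Y$ with the cokernel of $\Pic\tilde Y\to\prod_P\Pic\tilde Y_P$, and the degree map $\prod_P\Pic\tilde Y_P\to\E^*=\Hom(\E,\Z)$ is surjective~\cite{Li}. Neither fact requires rational singularities.

We claim that $\Pic^0\tilde Y$ maps onto the kernel of the degree map. Choose an effective exceptional divisor $Z$ with $-Z$ relatively ample and $\H^1(Z,\OO_Z(-nZ))=0$ for all $n\ge1$. By~\cite[Theorem~3.5]{Ar69}, $\prod_P\Pic\tilde Y_P$ injects into $\varprojlim\Pic(nZ)$, hence into $\Pic Z$. Since $\H^2(Y,\OO)=0$ by duality, $\H^1(\tilde Y,\OO)$ surjects onto $\H^0(Y,R^1f_*\OO)$, and so onto $\H^1(Z,\OO)$. Thus the homomorphism of smooth connected groups $\Pic^0\tilde Y\to\Pic^0Z$ is surjective on Lie algebras, and hence surjective. This proves the claim. Finally $\Br Y=\coker(\NS\tilde Y\to\E^*)=\Ext^1(\NS\tilde Y/\E,\Z)$, by unimodularity.
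\end{proof}

Let $\E_P$ be spanned by the exceptional curves over $P$, and put $T_P=(\NS\tilde Y/\E_P)_\tors$.

\begin{corollary}\label{cor:br}
If moreover $Y$ is rational, then it has rational singularities and $\Br Y\cong\Hom((\Cl Y)_\tors,\QZ)$. A class is trivial in a Zariski neighbourhood of $P$ if and only if it vanishes on $T_P$.
\end{corollary}

\begin{proof}
Here $\H^1(\tilde Y,\OO)=0$, so $R^1f_*\OO=0$, and $\NS\tilde Y/\E=\Cl Y$. By~\cite[Corollary~2]{Bright} and functoriality, the map $\Br Y\to\Br\OO_{Y,P}$ is the projection onto the subgroup $\coker(\Pic\tilde Y\to\E_P^*)=\Hom(T_P,\QZ)$.
\end{proof}

\section{Ramification}\label{sec:ram}

Let $L$ be a function field over $k$. A prime divisor $E$ gives a \emph{residue} $\partial_E=v_E\otimes1\colon L^*\otimes\QZ\to\QZ$. If $\partial_Et=0$, we say that $t$ is \emph{unramified} along $E$; it then has a restriction $t|_E\in k(E)^*\otimes\QZ$. Let $Z$ be a normal projective variety with function field $L$. Tensoring the divisor sequence with $\QZ$ identifies $(\Cl Z)_\tors$ with the group of elements unramified along every prime divisor on $Z$. For a finite extension $L'/L$, the norm shows that $[L':L]$ kills the kernel of $L^*\otimes\QZ\to L'^*\otimes\QZ$.

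Let $C$ be a smooth projective curve of genus $g$, and $R\subset k(C)^*\otimes\QZ$ a finite subgroup. The \emph{index} $n_Q$ of $R$ at $Q\in C$ is the order of $\partial_Q|_R$, and $Q$ is a \emph{branch point} if $n_Q>1$. Put
\[
\kappa(R)=2g-2+\sum_Q(1-1/n_Q).
\]
If $C=\PP^1$, the residues generate the dual of $R$ and have sum zero. So a prime dividing one index divides another, and a subgroup $(\Z/\ell^a)^2$, with $\ell$ prime, forces three indices to be divisible by $\ell^a$.

We call $R$ \emph{spherical} if $\kappa(R)<0$. Then $C=\PP^1$, and either $R\cong\Z/n$ with indices $(n,n)$, where $n\ge1$, or $R\cong(\Z/2)^2$ with indices $(2,2,2)$. If $C=\PP^1$ and $\kappa(R)=0$, the indices are $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$. Then $R$ embeds in $(\Z/2)^3$, $(\Z/3)^2$, $\Z/2\times\Z/4$ or $\Z/6$ respectively.

Now let $K$ be the function field of a surface. Fix a finite subgroup $T\subset K^*\otimes\QZ$ and put $G=\Hom(T,\QZ)$. A \emph{model} is a normal projective surface with function field $K$ and rational singularities. For a curve $E$ on any model, let $m_E$ be the order of $\partial_E\in G$, and call $E$ \emph{ramified} if $m_E>1$. On each model put
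\[
\Delta=\sum_E(1-1/m_E)E .
\]
Let $J_E$ and $R_E$ be the kernel and image of the restriction $T\cap\ker\partial_E\to k(E)^*\otimes\QZ$. For a point $Q$ on the normalisation of $E$, let $G_{E,Q}\subset G$ be the annihilator of $\{t\in T:\partial_Et=0,\ \partial_Q(t|_E)=0\}$. Then $G_{E,Q}/\langle\partial_E\rangle$ is cyclic, and its order is the index $n_Q$ of $R_E$.

\begin{lemma}\label{lem:group}
Suppose that $R_E$ is spherical and that every $G_{E,Q}$ is cyclic. Then either $T/J_E$ is cyclic, or $m_E$ is odd and $T/J_E\cong\Z/2\times\Z/2m_E$.
\end{lemma}

\begin{proof}
The dual of $T/J_E$ is $G_E=\sum_QG_{E,Q}$, and $G_E/\langle\partial_E\rangle$ is dual to $R_E$. For indices $(n,n)$, the group $G_E$ is equal to one of the $G_{E,Q}$. For indices $(2,2,2)$, the three groups strictly between $\langle\partial_E\rangle$ and $G_E$ are of the form $G_{E,Q}$, hence cyclic. Doubling gives a homomorphism $(\Z/2)^2=G_E/\langle\partial_E\rangle\to\langle\partial_E\rangle/\langle2\partial_E\rangle$ with non-zero kernel. So one of the three groups is $\Z/2\times\Z/m_E$, and $m_E$ is odd.
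\end{proof}

A \emph{chain} at a point $P$ of a model is a normal crossing chain $E_0,\dots,E_{s+1}$, with $s\ge0$, on a desingularisation of the Henselisation at $P$. Here $E_1,\dots,E_s$ are all the exceptional curves, and the \emph{ends} $E_0,E_{s+1}$ are smooth branches. Let $N$ be the lattice generated by $e_0,\dots,e_{s+1}$ subject to
\[
e_{i-1}+(E_i^2)e_i+e_{i+1}=0\qquad(1\le i\le s).
\]
Any two consecutive $e_i$ form a basis. The local class group is cyclic of order $r=[N:\Z e_0+\Z e_{s+1}]$, and the images of the ends have intersection number $1/r$.

We use adjunction in the following form~\cite[\S\S3.3, 4.1]{Ko}. Let $C$ be a curve on a model $X$, with normalisation of genus $g$. Let $\Theta$ be a $\Q$-divisor not containing $C$, whose non-zero coefficients lie in $[\frac12,1]$. Then
\begin{equation}\label{eq:adj}
(K_X+C+\Theta)\cdot C=2g-2+\sum_Q\delta_Q ,
\end{equation}
summed over the normalisation. If, at the image of $Q$, there is a chain in which $C=E_0$ and $\Theta=bE_{s+1}$ with $b\ge0$, then $\delta_Q=1-(1-b)/r$. Otherwise $\delta_Q\ge1$.

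A chain is \emph{adapted} if every branch of $\Delta$ at $P$ is an end. Principal divisors have degree zero on exceptional curves, so $e_i\mapsto\partial_{E_i}$ then defines a homomorphism $\rho\colon N\to G$. An end not contained in $\Delta$ is given residue zero. Write $m_i$ for the order of $\rho(e_i)$. If $E_0$ is the branch of $C$ at $Q$, then $\partial_Q(t|_C)=\partial_{E_1}t$, and therefore
\begin{equation}\label{eq:nQ}
G_{C,Q}=\rho(N),\qquad n_Q=[N:\ker\rho+\Z e_0]\ \text{ divides }\ rm_{s+1}.
\end{equation}
Take $\Theta=\Delta'$, the part of $\Delta$ not supported on $C$. We obtain $\delta_Q\ge1-1/n_Q$ for all $Q$, and so
\begin{equation}\label{eq:kappa}
(K_X+C+\Delta')\cdot C\ge\kappa(R_C).
\end{equation}

On a desingularisation of the Henselisation at $P$, consider the $\QZ$-combinations of exceptional curves and branches of $\Delta$, where the coefficient of a branch of $E$ is killed by $m_E$. Let $A_P$ be the group of those having degree $0\in\QZ$ on every exceptional curve. It does not depend on the desingularisation, and residues give a map $T\to A_P$.

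We call a model \emph{$T$-regular} if at every point $P$ there is an adapted chain and $T\to A_P$ is surjective. For any adapted chain, $A_P$ is dual to $N/(\Z m_0e_0+\Z m_{s+1}e_{s+1})$. So surjectivity means that
\begin{equation}\label{eq:reg}
\ker\rho=\Z m_0e_0\oplus\Z m_{s+1}e_{s+1}.
\end{equation}
On a $T$-regular model $X$ the pair $(X,\Delta)$ is klt, and $n_Q=rm_{s+1}$ in~\eqref{eq:nQ}.

\begin{proposition}\label{prop:reg}
Every model is dominated by a $T$-regular model. If $X$ is $T$-regular and $C$ is a curve with $C^2<0$ and $(K_X+\Delta)\cdot C<0$, then contracting $C$ gives a $T$-regular model.
\end{proposition}

\begin{proof}
\emph{Step 1: Existence.} Take a smooth model on which $\Delta$ has simple normal crossings. Condition~\eqref{eq:reg} can fail only at the nodes of $\Delta$. At each node, subdivide the cone spanned by $e_0,e_1$ into cones spanned by bases of $\ker\rho$. A primitive vector of $\ker\rho$ has the form $me$, with $e$ primitive in $N$ and $m$ the order of $\rho(e)$. So the resulting toroidal modification is $T$-regular.

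\emph{Step 2: Integrality.} Let $n$ be the exponent of $R_C$. Let $D$ be a $\Q$-divisor on $X$ whose coefficient along each curve $E$ lies in $\frac1{m_E}\Z$. We claim that $D\cdot C\in\frac1n\Z$.

Subtracting $\frac1l\operatorname{div}f$ for a suitable $f\otimes\frac1l\in T$, we may assume that $D$ does not contain $C$. For $P\in C$, the pull-back of $D$ defines an element of $A_P$. This is the image of some $t\in T$, necessarily unramified along $C$. Write $t=f\otimes\frac1l$ with $f$ a unit along $C$. The pull-back of $D-\frac1l\operatorname{div}f$ is integral over $P$. So the local intersection number of $D$ with a branch $Q$ of $C$ at $P$ is congruent to $\partial_Q(t|_C)$ modulo $\Z$, which proves the claim.

\emph{Step 3: Contraction.} Put $m=m_C$. By~\eqref{eq:kappa} and Step~2,
\[
\kappa(R_C)\le(K_X+\Delta)\cdot C+C^2/m\le-1/n-1/n .
\]
Hence $R_C$ has indices $(n,n)$, and equality holds throughout. In particular $C^2/m=-1/n$ and $\delta_Q=1-1/n_Q$ for all $Q$.

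Thus $C$ is smooth, and away from two of its points $X$ is smooth along $C$ and $\Delta'$ does not meet $C$. At each of the two points there is an adapted chain starting with $C$ and satisfying $rm_{s+1}=n$. These chains join to give an adapted chain at the image of $C$, and all three chains have the same lattice $N$.

Let $e',e''$ be the ends of the joined chain, and $m',m''$ the orders of their residues. Intersecting the pull-back of $C$ with the members of the chain gives the relation
\[
\tfrac{m'}ne'+(C^2)e_C+\tfrac{m''}ne''=0,
\]
that is, $m'e'+m''e''=me_C$. Since $m'e',me_C$ is a basis of $\ker\rho$, so is $m'e',m''e''$.
\end{proof}

\section{Multiple fibres and inseparable covers}

This section contains the two results that control the effects of positive characteristic.

\begin{proposition}\label{prop:mult}
Let $(X,B)$ be a del Pezzo pair with rational singularities. Let $X\to C$ be a $\PP^1$-fibration over a curve of genus $g$, with irreducible fibres, and with multiple fibres $\mu_iC_i$. Suppose that $\kappa=2g-2+\sum(1-1/\mu_i)$ is non-negative. Then either $\kappa=0$ and $(X,B)$ is not klt, or $p>0$ and there is a power $q>1$ of $p$ such that
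\begin{equation}\label{eq:mult}
q(q-2)\kappa+2g-2+\sum_i\Bigl(1-\frac{\gcd(\mu_i,q)}{\mu_i}\Bigr)<0 .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: Base change.} Let $\Gamma$ be a horizontal curve, of degree $d$ and inseparable degree $q\ge1$ over $C$. We show that
\begin{equation}\label{eq:pos}
(K_X+\Gamma/q)\cdot\Gamma\ge\kappa d .
\end{equation}
Choose a smooth curve $C'$, finite over $\Gamma$, whose ramification indices over the image of $C_i$ in $C$ are divisible by $\mu_i$. Let $\pi\colon X'\to X$ be the normalisation of $X\times_CC'$. We claim that
\[
K_{X'/C'}+V=\pi^*\Bigl(K_{X/C}-\sum(\mu_i-1)C_i\Bigr)
\]
with $V$ effective and vertical.

Only the generic points of the $C_i$ need attention. There $X\times_CC'$ has equation $uz^\mu=w\tau^{a\mu}$, where $z$ defines $C_i$, $\tau$ is a uniformiser on $C'$, and $u,w$ are units. The complete intersection $z=\tau^ay$, $uy^\mu=w$ in $X\times C'\times\mathbb A^1$ is finite and birational over it. Eliminating $y$ from the Poincar\'e residue shows that its dualising sheaf is generated by $\tau^{a(\mu-1)}$ times a generator for $X\times_CC'$. This factor is a unit times $z^{\mu-1}$. Normalising subtracts the conductor, and the claim follows.

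The map $C'\to\Gamma$ gives a section $\Sigma$ of $X'\to C'$, which has multiplicity $q$ in $\pi^*\Gamma$. By adjunction $(K_{X'/C'}+\Sigma)\cdot\Sigma\ge0$. Hence $\pi^*(K_X-\kappa F+\Gamma/q)\cdot\Sigma\ge0$, where $F$ is a fibre. This is~\eqref{eq:pos}.

\emph{Step 2: The negative curve.} The surface $X$ has Picard number two. If it had no curve of negative self-intersection, $-K_X$ would be nef and big. The cone theorem would then give a horizontal curve $\Gamma$ with $\Gamma^2=0$ and $K_X\cdot\Gamma<0$, contradicting~\eqref{eq:pos}.

So there is a horizontal curve with $\Gamma^2<0$. Let $c$ be its coefficient in $B$. Then $(K_X+c\Gamma)\cdot\Gamma\le0$, and $cd<2$ because $(K_X+B)\cdot F<0$. By~\eqref{eq:pos} we have $0\le\kappa d\le(1/q-c)\Gamma^2$. Thus $c\ge1/q$, and so $d=q$. If $q=1$, then $c=1$ and $\kappa=0$. If $q>1$, then $c<2/q$ gives
\[
0>(q-1)(K_X+2\Gamma/q)\cdot\Gamma=(q-2)(K_X+\Gamma/q)\cdot\Gamma+(K_X+\Gamma)\cdot\Gamma .
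\]
The curve $\Gamma$ is purely inseparable over $C$. It has geometric genus $g$ and meets $C_i$ in one point, with intersection number $q/\mu_i$. The order of the local class group there is thus a multiple of $\mu_i/\gcd(\mu_i,q)$. Now~\eqref{eq:adj} and~\eqref{eq:pos} give~\eqref{eq:mult}.
\end{proof}

\begin{corollary}\label{cor:irr}
If $(Y,B)$ is a del Pezzo pair and $Y$ is not rational, then the pair is not klt and $\Br Y=0$.
\end{corollary}

\begin{proof}
The crepant pull-back $(\tilde Y,\tilde B)$ is a del Pezzo pair, and $\tilde Y$ is ruled over a curve of genus $g\ge1$. In each fibre choose a component which is not exceptional over $Y$, and contract the others. Inequality~\eqref{eq:mult} cannot hold. So the pair is not klt, and every chosen component has multiplicity one. The remaining components can then be blown down to smooth points, so they form a basis of a unimodular sublattice of $\NS\tilde Y$.

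A horizontal exceptional curve is irrational, so by adjunction it has coefficient $1$ in $\tilde B$. As $\tilde B\cdot F<2$, there is at most one such curve, and it is a section. Suppose that a rational combination of exceptional curves lies in $\NS\tilde Y$. Intersecting with $F$ shows that the coefficient of the section is an integer. By unimodularity so are the others. Now apply Proposition~\ref{prop:br}.
\end{proof}

For a finite subgroup $V\subset L^*\otimes\QZ$, let $L(V)$ be the field generated by the roots $f^{1/n}$ with $f\otimes\frac1n\in V$.

\begin{lemma}\label{lem:cover}
Let $Z$ be a normal projective surface with function field $L$ and $\H^0(Z,K_Z)=0$. Let $V\subset\Cl Z$ be a finite subgroup, and $\pi\colon Z'\to Z$ the normalisation in $L(V)$.
\begin{enumerate}
\item If $\deg\pi=|V|$ and $K_{Z'}\equiv\pi^*K_Z$, then $\pi_*\OO_{Z'}=\bigoplus_{D\in V}\OO_Z(D)$. Over the smooth locus, $\pi$ is a torsor under the Cartier dual of $V$.
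\item If $V\cong(\Z/p)^r$ with $p>0$ and $r\ge1$, then $\deg\pi=p$ and $K_{Z'}+(p-1)M\sim\pi^*K_Z$, where $\OO(M)$ is the reflexive hull of $\Omega_{Z'/Z}$. The forms $\dlog f^{1/p}$ with $f\otimes\frac1p\in V$ span an $r$-dimensional subspace of $\H^0(Z',M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The scheme $\Spec\bigoplus\OO_Z(D)$ satisfies $S_2$. By the hypothesis on the degree, it is integral with normalisation $Z'$. Over the smooth locus it is a torsor, given locally by extracting roots of units, and its relative dualising sheaf is a torsion line bundle. The conductor divisor is therefore numerically equivalent to $\pi^*K_Z-K_{Z'}$. So it is zero, and the scheme is normal.

(2) Let the $f_i\otimes\frac1p$ form a basis of $V$. At each smooth point, $f_i$ is a unit times a $p$th power. So $\omega_i=\dlog f_i$ is regular in codimension one, and so is $\dlog f_i^{1/p}\in\Omega_{Z'/Z}$. The $\omega_i$ are independent over $\mathbb F_p$ and fixed by the Cartier operator, hence independent over $k$.

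Since $\omega_1\wedge\omega_i\in\H^0(Z,K_Z)=0$, we have $f_i\in L^p(f_1)$, and so $\deg\pi=p$. A $k$-linear relation among the $\dlog f_i^{1/p}$ would give, by Frobenius, one among the $\dlog f_i$ in $\Omega_{L^p(f_1)/L^p}$, and hence among the $\omega_i$. The formula for $K_{Z'}$ is the canonical bundle formula for a purely inseparable map of degree $p$~\cite{RS}.
\end{proof}

\section{Log canonical del Pezzo surfaces}\label{sec:dp}

We call a group \emph{listed} if it appears in Table~\ref{table} for the characteristic of $k$. Subgroups of listed groups are listed. When $p=2$, a finite Abelian group $T$ is listed whenever $2T$ is cyclic or isomorphic to $(\Z/2)^2$.

\begin{table}[ht]
\caption{Brauer groups of klt del Pezzo surfaces}\label{table}
\begin{tabular}{l|ll}
Characteristic & Brauer group & \\
\hline
any & $\Z/m$ & $m\ge1$\\
any & $\Z/2\times\Z/2m$ & $m\ge1$ odd\\
any & $\Z/2\times\Z/4$ & \\
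any & $(\Z/3)^2$ & \\
$3$ & $(\Z/3)^3$ & \\
$2$ & $\Z/m\times(\Z/2)^r$ & $m\ge1$, $r\ge0$\\
$2$ & $(\Z/4)^2\times(\Z/2)^r$ & $r\ge0$
\end{tabular}
\end{table}

Let $(Y,B_Y)$ be a del Pezzo pair with $Y$ rational. Put $K=k(Y)$, and let $T$ be a subgroup of $(\Cl Y)_\tors$. Every ramified curve is then exceptional over $Y$.

Starting from a $T$-regular model dominating $Y$, run the $(K+\Delta)$-minimal model program over $Y$. It ends with $\sigma\colon X_0\to Y$ such that $K_{X_0}+\Delta$ is $\sigma$-nef. Write $K_{X_0}+B_0=\sigma^*(K_Y+B_Y)$. The negativity lemma gives $B_0\ge\Delta$. So $(X_0,B_0)$ is a del Pezzo pair and $K_{X_0}+\Delta$ is not pseudo-effective.

Continuing the program over $k$ gives a birational morphism $X_0\to X$, where $X$ either has Picard number one or is a $\PP^1$-fibration over $\PP^1$. By Proposition~\ref{prop:reg}, $X$ is $T$-regular. The image $B$ of $B_0$ satisfies $B\ge\Delta$, and $(X,B)$ is a del Pezzo pair. We keep this notation throughout the section.

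We need one fact from the classification of log canonical surface singularities, valid in all characteristics~\cite[\S3.3]{Ko}. The exceptional curves over a point of $Y$ form a normal crossing tree on the minimal desingularisation $\tilde Y$. Each node either joins two curves of discrepancy $-1$, or \emph{lies on an arm}. The latter means that the node is $E_j\cap E_{j+1}$ for a path $E_1,\dots,E_{j+1}$ in which $E_1,\dots,E_j$ meet no exceptional curves outside the path. The residues along such a path are all multiples of $\partial_{E_1}$. An element of $T$ unramified along $E_j$ and $E_{j+1}$ is unramified along the whole path.

\begin{lemma}\label{lem:local}
Let $E$ be a curve on $X$ which is exceptional over $Y$ and has coefficient $b<1$ in $B$. Then $R_E$ is spherical. If $E$ is ramified, then every $G_{E,Q}$ is cyclic, so Lemma~\ref{lem:group} applies.
\end{lemma}

\begin{proof}
On $X_0$, inequality~\eqref{eq:kappa} gives
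\[
\kappa(R_E)\le(K_{X_0}+B_0)\cdot E+(1-b)E^2=(1-b)E^2<0 .
\]
Suppose that $E$ is ramified, and let $z\in\tilde Y$ be the image of $Q$. An element of $T$ unramified along the exceptional curves through $z$ comes from a unit at $z$. So $G_{E,Q}$ lies in the group generated by the residues along these curves. That group is cyclic unless $z$ is a node joining two curves of discrepancy $-1$. In that case, by log canonicity, the crepant boundary on $\tilde Y$ is locally the sum of those two curves. Then $b$ is an integer, contradicting $\frac12\le b<1$.
\end{proof}

\begin{proposition}\label{prop:fib}
If $X$ is a $\PP^1$-fibration, then either $T$ is listed, or $T\cong(\Z/2)^3$ and $(Y,B_Y)$ is not klt.
\end{proposition}

\begin{proof}
Let $x$ be a coordinate on the base. The generic fibre is $\PP^1_{k(x)}$. So the elements of $T$ unramified along all horizontal curves form the subgroup $T_v=T\cap(k(x)^*\otimes\QZ)$.

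Let $\Gamma_i$ be the ramified horizontal curves, of degrees $d_i$. Then $\sum d_i\partial_{\Gamma_i}=0$ and $\sum d_i(1-1/m_{\Gamma_i})\le B\cdot F<2$. This leaves four cases.

\emph{Case 1: Two sections with opposite residues.} One of them, $S$, has coefficient less than $1$ in $B$. The kernel of $\partial_S$ is $T_v$, which restricts injectively to a section. So $J_S=0$, and $T$ is listed by Lemma~\ref{lem:local}.

\emph{Case 2: Three sections $S_i$, with distinct residues of order $2$.} Here $T/T_v\cong(\Z/2)^2$, and all three coefficients are less than $1$. By Lemma~\ref{lem:local}, each $T/J_{S_i}$ is cyclic. As $J_{S_i}\cap T_v=0$, each $J_{S_i}$ has order $2$, and $T=T_v\oplus J_{S_1}\oplus J_{S_2}$. Since $T_v\oplus J_{S_2}$ is cyclic, $T_v$ is cyclic of odd order. So $T$ is listed.

\emph{Case 3: One curve $\Gamma$ of degree $2$, with residue of order $2$.} Its coefficient is less than $1$, so $T/J_\Gamma$ is cyclic and $R_\Gamma$ is spherical. The group $J_\Gamma$ is the kernel of $T_v\to k(\Gamma)^*\otimes\QZ$, so it is killed by $2$. Hence $2T$ is cyclic, which suffices if $p=2$.

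Suppose that $p\ne2$ and that $T$ is not cyclic. By Kummer theory $J_\Gamma$ has order $2$. Then for some $n$ we have $T\cong J_\Gamma\times\Z/2n$, $T_v\cong J_\Gamma\times\Z/n$ and $R_\Gamma\cong\Z/n$. Assume $n>1$. The covering involution of the rational curve $\Gamma$ fixes $R_\Gamma$ pointwise, so it permutes the two branch points of $R_\Gamma$. If it exchanges them, their residues are both equal and opposite, so $n=2$. Otherwise they are the two ramification points of $\Gamma\to\PP^1$. Then $T_v$ has only two branch points and is cyclic, so $n$ is odd. In every case $T$ is listed.

\emph{Case 4: $T=T_v$.} Regard $T$ as a subgroup of $k(x)^*\otimes\QZ$, with indices $n_i$. We may assume $\kappa(T)\ge0$. In each fibre of $X_0\to\PP^1$ choose a component not exceptional over $Y$, and contract the others. The chosen component is unramified, so its multiplicity $\mu_i$ is divisible by $n_i$.

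Apply Proposition~\ref{prop:mult}. In its first alternative, $\kappa(T)=0$ and $(Y,B_Y)$ is not klt, so the result follows from Section~\ref{sec:ram}. In the second,
\begin{equation}\label{eq:q}
q(q-2)\kappa(T)+\kappa(qT)<0 .
\end{equation}
In particular $qT$ is spherical, which settles the case $q=2$.

If $p=2$ and $q\ge4$, the odd part of $T$ is cyclic, and $\kappa(T)<\frac14$ excludes a subgroup $(\Z/4)^2$. So $2T$ is cyclic.

Let $p$ be odd. The prime-to-$p$ part of $T$ is cyclic or $(\Z/2)^2$, so we may assume that the $p$-part is not cyclic. Then three indices are divisible by $p$, and $1-3/p\le\kappa(T)<2/(q(q-2))$. Thus $p=3$ and $\kappa(T)<\frac23$. There is no fourth branch point: an index at least $3$ would give $\kappa(T)\ge\frac23$, and so would an index $2$, since another index would then be even. If $3T\ne0$, two of the three indices are at least $6$. Then $\kappa(T)\ge\frac13$, so $q=3$; but $\kappa(3T)\ge-1$, contradicting~\eqref{eq:q}. Hence $T\cong(\Z/3)^2$.
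\end{proof}

\begin{proposition}\label{prop:ram}
Suppose that $X$ has Picard number one and $\Delta\ne0$. Then $J_D=0$ for some component $D$ of $\Delta$, and $T$ is listed.
\end{proposition}

\begin{proof}
Let $D$ be a component of $\Delta$ whose coefficient $b$ in $B$ is least.

\emph{Step 1: $D$ is smooth.} We use a cycle argument like that of~\cite[\S2]{Xu}. If both ends of an adapted chain belong to $D$, then $\ker\rho=m_DN$. The curves of the chain, and all those obtained by blowing up nodes, correspond to primitive vectors, so they are ramified. Every higher smooth model therefore contains a cycle of ramified curves. This is impossible, because $Y$ has rational singularities.

\emph{Step 2: Lemma~\ref{lem:group} applies to $D$.} If $b<1$, this is Lemma~\ref{lem:local}. If $b=1$, then $B\ge\lceil\Delta\rceil$, so $(K_X+\lceil\Delta\rceil)\cdot D<0$. Hence $R_D$ is spherical, and $\sum\delta_Q<2$ in~\eqref{eq:adj} with $\Theta=\lceil\Delta\rceil-D$.

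Suppose that $G_{D,Q}$ is not cyclic. By~\eqref{eq:nQ} and~\eqref{eq:reg}, another branch of $\Delta$ passes through $Q$, so $n_Q>1$ and $\delta_Q=1$. For indices $(n,n)$ the groups $G_{D,Q}$ at the two branch points coincide, giving $\sum\delta_Q\ge1+1$. For indices $(2,2,2)$ we get $\sum\delta_Q\ge1+\frac12+\frac12$. Both are impossible.

\emph{Step 3: $J_D=0$.} Let $t\in J_D$. On the minimal desingularisation of $X$, let $Z$ be the full preimage of $D$ and $\tilde D$ its strict transform. In an adapted chain with $E_0=D$, both $\partial_{E_0}$ and $\partial_{E_1}$ kill $t$, and hence so does $\rho(N)$. So $t$ is unramified along every curve meeting $Z$.

Since $n_Q=rm_{s+1}$, the singular points of $X$ on $D$ are branch points of $R_D$. If there are at most two, $Z$ is a chain of rational curves supporting a divisor of positive square. After contracting $(-1)$-curves in $Z$, some component has non-negative square.

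If there are three, they are of type $A_1$, and no other component of $\Delta$ meets $D$. Then $\tilde D^2=D^2-\frac32\ge-1$. The residues $g_i$ along the three $(-2)$-curves satisfy $2g_i=\partial_D$ and $\sum g_i=-\tilde D^2\partial_D$. Thus $(3+2\tilde D^2)\partial_D=0$, and so $\tilde D^2\ge0$.

In both cases, after blowing up if necessary, we find smooth rational curves $F$ and $S$ with $F^2=0$ and $F\cdot S=1$, near which $t$ is unramified. Then $t$ comes from the base of the ruling $|F|$. Its restriction to the section $S$ is everywhere unramified, so $t=0$.
\end{proof}

\begin{proposition}\label{prop:unram}
If $X$ has Picard number one and $\Delta=0$, then $T$ is listed.
\end{proposition}

\begin{proof}
Now $X$ is a klt del Pezzo surface and $T\subset\Cl X$. At each point $P$, the group $T$ surjects onto the cyclic local class group $A_P$. Let $G_P\subset G$ be the dual of $A_P$. We use only these properties, which persist if $T$ is replaced by $(\Cl X)_\tors$. We make that replacement, noting that Steps~1 and~2 do not need it.

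\emph{Step 1: The cover.} Let $\pi\colon W\to X$ be the normalisation in $K(T)$. Every class in $T$ becomes trivial on $W$, so $H=-\pi^*K_X$ is an ample Cartier divisor.

Write $T=T'\oplus T''$, where $T''$ is the $p$-part, of exponent $p^e$; if $p=0$, take $T''=0$ and $e=0$. Let $W_j$ be the normalisation of $X$ in $K(T'\oplus T''[p^j])$, so that $W_e=W$. The map $W_0\to X$ is \'etale over the smooth locus, with Galois group $G'\cong T'$. This group acts on each $W_j$, freely outside a finite set.

By induction, using Lemma~\ref{lem:cover}(2) and the norm, we see that $W_j\to W_{j-1}$ has degree $p$, that $-K_{W_j}$ is big, and that the kernel of $T''\to\Cl W_j$ is exactly $T''[p^j]$. Let $r_j$ be the rank of $T''[p^j]/T''[p^{j-1}]$. We obtain
\[
-K_W\sim H+(p-1)(M_1+\dots+M_e),
\]
where $M_j$ is pulled back from $W_j$ and has $r_j$ independent $G'$-invariant sections defined on $W_j$. We take $M_j$ to be the zero divisor of one of them. Call $\pi$ \emph{crepant} if every $M_j$ is zero.

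\emph{Step 2: If $\pi$ is crepant, then $G=\bigcup_PG_P$.} All the $r_j$ equal $1$, so $T''$ is cyclic and $\deg\pi=|T|$. The surface $W$ is a normal Gorenstein del Pezzo surface, so $\H^1(W,\OO)=\H^2(W,\OO)=0$ in any characteristic~\cite{HW}. By Lemma~\ref{lem:cover}(1), the function $D\mapsto\chi(\OO_X(D))$ on $T$ is the indicator function of $0$. Every character of $T$ occurs in its Fourier expansion.

On the other hand, Riemann--Roch gives $\chi(\OO_X(D))=1+\sum_Pc_P(D)$, where the local correction $c_P(D)$ depends only on the image of $D$ in $A_P$. So only characters lying in some $G_P$ occur.

\emph{Step 3: The crepant case.} Let $\E$ be the exceptional lattice of the minimal desingularisation of $X$, and $\bar\E$ its saturation in the Picard lattice. The group $\E^*/\E=\bigoplus A_P$ has a filtration with quotients $T$, $\bar\E^*/\bar\E$ and $G$. The middle one is cyclic, since $\bar\E$ has corank one in a unimodular lattice. So if $G$ has $\ell$-rank $a$, then at most $2a+1$ of the groups $G_P$ have order divisible by $\ell$.

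Let $\nu(G)$ be the number of maximal cyclic subgroups of $G$. Each of these is some $G_P$, and its order is divisible by every prime dividing $|G|$. For each such prime $\ell$ we therefore have
\[
(\ell^a-1)/(\ell-1)\le\nu(G)\le2a+1 .
\]
So $a=1$, or $(\ell,a)$ is $(2,2)$, $(2,3)$ or $(3,2)$. The function $\nu$ is multiplicative over Sylow subgroups and does not increase on passing to a subgroup.

Suppose that $G$ is not cyclic. As $\nu(G)\le7$, only one Sylow subgroup is non-cyclic. If another is non-trivial, then $\nu(G)\le3$, and $G\cong\Z/2\times\Z/2m$ with $m$ odd. Otherwise we use the values
\begin{gather*}
\nu(\Z/2\times\Z/2^i)=i+2,\qquad\nu((\Z/2)^2\times\Z/4)=10,\\
\nu((\Z/4)^2)=\nu(\Z/3\times\Z/9)=6 .
\end{gather*}
They show that $G$ is in~\eqref{eq:list}, or is $\Z/2\times\Z/8$ or $(\Z/2)^3$.

In these last two cases $p\neq2$, so $\pi$ is Galois of degree prime to $p$. Then $W$ is a klt del Pezzo surface. It is rational by Corollary~\ref{cor:irr}, so its topological Euler characteristic is positive. But this Euler characteristic equals $|G|\bigl(3-\sum_P(1-1/|G_P|)\bigr)$. The orders $|G_P|$ include $8,8,4,2,2$ in the first case and seven $2$'s in the second, which makes it negative. So these cases do not occur.

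\emph{Step 4: The non-crepant case.} On the minimal desingularisation $\tilde W$ we have $(K_{\tilde W}+H)\cdot H<0$. So $K_{\tilde W}+H$ is negative on a $K_{\tilde W}$-negative extremal ray. This ray is not spanned by a $(-1)$-curve, since $H$ has degree at least $1$ on such a curve.

Hence either $\tilde W=\PP^2$ and $H$ has degree $1$ or $2$, or $\tilde W$ is a $\PP^1$-bundle with $H$ of degree $1$ on the fibres. In the second case $(K_{\tilde W}+H)\cdot H=2g-2$, where $g$ is the genus of the base, so $g=0$. In all cases $H$ embeds $W$, as a plane, a Veronese surface, or a rational normal scroll or cone, and
\[
(p-1)\sum_jH\cdot M_j=2 .
\]
In particular $p$ is $2$ or $3$. We make the following claim.
\begin{quote}
If $r_1\ge2$ and $H\cdot M_1=1$, then $T'=0$, $M_e\ne0$ and $r_1\le3$. If moreover $r_1=3$, then $e=1$.
\end{quote}
The sections of $M_1$ define a linear system of lines on $W$. If $r_1\ge3$, any two points lie on a member. Then $W$ is a plane, $r_1=3$, and the ratios of the sections generate $k(W)$, so $W=W_1$.

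Now suppose that $T'\ne0$ or $M_e=0$. Then a group scheme $\mu_\ell$ with $\ell$ prime acts on $W$, freely outside a finite set, and fixes these ratios. In the first case it is a subgroup of $G'$. In the second $e\ge2$, and it is the group $\mu_p$ given by Lemma~\ref{lem:cover}(1) for $W_e\to W_{e-1}$. It preserves each line of a pencil and has at least two fixed points on each. The pencil has at most one base point, so there are infinitely many fixed points. This contradiction proves the claim.

Let $p=3$. Exactly one $M_j$ is non-zero, and it is a line. If $r_1\ge2$ it is $M_1$, and the claim gives $T\subset(\Z/3)^3$. If $r_1=1$, then $T''$ is cyclic. The group $G'$ acts faithfully on the line, so it is cyclic or $(\Z/2)^2$, and $T$ is listed.

Let $p=2$. The group $G'$ has odd order, so it preserves a component of $\sum M_j$, which is a line or a smooth conic. It acts faithfully there, so it is cyclic. Hence $2T$ is cyclic unless $e\ge2$ and $r_2\ge2$. In that case $r_1\ge2$, the divisors $M_1$ and $M_2$ are lines, and the other $M_j$ vanish. The claim gives $T'=0$, $e=2$ and $r_1=2$, so $T\cong(\Z/4)^2$.
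\end{proof}

The same case division decides the question of local triviality.

\begin{proposition}\label{prop:loc}
If $(Y,B_Y)$ is klt, then every $T_P$ is cyclic, and $T_P\ne0$ for at most one point $P$ of $Y$.
\end{proposition}

\begin{proof}
The group $T_P$ is a subgroup of $\E_P^*/\E_P$, and $|T_P|^2$ divides the order of the latter. For the dual graph of a klt singularity, $\E_P^*/\E_P$ is cyclic or is $\Z/2\times\Z/2m$ with $m$ odd~\cite[Satz~2.11]{Bri}. So $T_P$ is cyclic.

Suppose that $t\in T_P$ and $t'\in T_{P'}$ have prime orders $\ell$ and $\ell'$, with $P\ne P'$. Construct $X$ for $T=\langle t,t'\rangle$. The class $t'$ is Cartier at $P$, so $t'\in J_E$ for every curve $E$ over $P$, and symmetrically. Thus no curve is ramified for both $t$ and $t'$, and $J_E\ne0$ for every ramified $E$. This excludes the situation of Proposition~\ref{prop:ram}, and Cases~1 and~2 of Proposition~\ref{prop:fib}.

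In Case~3, say with $\Gamma$ over $P$, we have $t'=g(x)\otimes\frac12$ and $k(\Gamma)=k(x)(\sqrt g)$. In a suitable fibre coordinate $s$ we then have $t=a(x)(s^2-g)\otimes\frac12$. We may assume that $g$ has a simple zero at $x=0$. Consider the two monomial valuations with $v(x)=1$ and $v(s)\in\{0,1\}$. Both are ramified for $t'$, and one is ramified for $t$. So Case~3 is excluded as well.

\emph{Step 1: A connecting curve.} Consider the exceptional tree over $P'$ on a desingularisation of $X_0$. If $t'$ is unramified along both curves through a node, then it is unramified along every curve on one side of that node. This holds on $\tilde Y$, where every node lies on an arm, and it is preserved by blowing up.

It follows that $t'\notin J_\Gamma$ for each curve $\Gamma$ on the path between two curves ramified for $t'$. Suppose that such a $\Gamma$ is an unramified curve on $X$. Then $t|_\Gamma=0$, and by Lemma~\ref{lem:local} the element $t'|_\Gamma$ has exactly two branch points on the normalisation $\PP^1$ of $\Gamma$. If $\ell'=p$, write $t'=f\otimes\frac1p$. The form $\dlog f$ then has two simple poles on this $\PP^1$, and so no zeros.

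\emph{Step 2: Case~4 of Proposition~\ref{prop:fib}.} On a smooth model, every fibre has a component of multiplicity one. So $t$ and $t'$ have no common branch point on the base, and there are curves ramified for $t'$ in two different fibres. The path between them contains a horizontal curve $\Gamma$, to which Step~1 applies.

If $\ell=\ell'=p$, then $t|_\Gamma=0$ implies $k(\Gamma)\supset k(x)^{1/p}$, and so $t'|_\Gamma=0$, which is false. By symmetry we may therefore assume $\ell\ne p$. Then $\Gamma$ dominates the Kummer cover $C$ of the base defined by $t$. So $C$ is rational, and $t'$ has at least $2\ell\ge4$ branch points on it.

If $\ell'\ne p$, the cover of $C$ defined by $t'$ has positive genus. But it is dominated by the corresponding cover of $\Gamma$, which is rational. If $\ell'=p$, the form $\dlog f$ has a zero on $C$, and hence on $\Gamma$. Both are contradictions.

\emph{Step 3: The situation of Proposition~\ref{prop:unram}.} For a singular point $z\in X$, the group $G_z$ is generated by a single residue, so it kills $t$ or $t'$. These groups do not cover $G$, so $\pi$ is not crepant. We may therefore assume $\ell'=p$.

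Each such $A_z$ has prime order. One of $t,t'$ generates it, and the other maps to zero. The generator is ramified along every curve of the minimal desingularisation over $z$, because the residues are the multiples $d_i\partial_{E_1}$ with $0<d_i<|A_z|$. The class $t'$ is non-trivial at two or more points of $X$, since otherwise $p^2$ would divide some $|A_z|$. So Step~1 provides a curve $\Gamma$ on $X$.

Suppose that $\dlog f$ vanishes along a curve of $X$. That curve meets $\Gamma$ at some point $z$. The class $t'$ is trivial at $z$: otherwise $\dlog f$ has a simple pole with non-zero residue along each exceptional curve over $z$, and no zeros near them. So we may take $f$ to be a unit at $z$.

If $z$ is smooth, then $df$ vanishes at $z$. If $z$ is singular, then $t|_\Gamma=0$ prevents a branch of $\Gamma$ from meeting the exceptional divisor transversally. So $f-f(z)$ vanishes to order at least $2$ on that branch. In both cases $\dlog f$ has a zero on the normalisation of $\Gamma$, contrary to Step~1.

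Thus $\dlog f$ has only isolated zeros. By the proof of Lemma~\ref{lem:cover}(2), every other $p$-torsion class gives a form proportional to $\dlog f$. The ratio has no poles, so it is constant, and $T''=\langle t'\rangle$. The $\mu_p$-torsor defined by $t'$ is smooth in codimension one, and remains so over $W_0$. Hence $\pi$ is crepant, a contradiction.
\end{proof}

\section{The possible Brauer groups}\label{sec:ex}

It remains to construct surfaces with the groups that we have allowed. All our examples are rational of Picard number one, so it suffices to compute $T=(\Cl Y)_\tors$. Below, $(x,s)$ are coordinates on $\PP^1\times\PP^1$, fibred by $x$ with fibre $F$, and the $x_i\in k$ are distinct. When $Y$ has Picard number one, $-K_Y$ is ample exactly when the pull-back of $K_Y$ has negative degree on $F$.

\subsection*{Toric surfaces and quotients}
The toric surface with rays $(1,0)$, $(1,m)$ and $(-m-1,-m)$ has $T\cong\Z/m$.

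For $p\ne3$, let $(\Z/3)^2$ act on $\PP^2$ by cyclic permutation of the coordinates and by $\operatorname{diag}(1,\zeta_3,\zeta_3^2)$. For $p\ne2$, let $\Z/2\times\Z/4$ act on $\PP^1\times\PP^1$ by $(x,s)\mapsto(-x,-s)$ and $(x,s)\mapsto(s,1/x)$. Both actions are free outside a finite set. So the quotients are klt del Pezzo surfaces, and $T$ is the character group of the acting group.

\subsection*{Contracting sections}
For coprime integers $\alpha>0$ and $\beta$, let $C_i(\alpha,\beta)$ be the divisor of the monomial valuation with $v(x-x_i)=\alpha$ and $v(s)=\beta$. By blowing up and contracting, we may replace the fibre over $x_i$ with any non-empty finite set of these divisors. The resulting surface is toric locally over the base. Let $S_0$ and $S_\infty$ be the sections $s=0$ and $s=\infty$. After contracting one or both of them, every element of $T$ has the form $\sum(x-x_i)\otimes y_i+s\otimes h$, with $y_i,h\in\QZ$ and $\sum y_i=0$.

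Let $m=2a+3\ge1$ be odd. Use $C_i(2,1)$ for $i=1,2,3$, and both $C_4(1,a)$ and $C_4(1,a-m)$. Then $S_0^2=S_\infty^2=-m/2$, and each section passes through three $A_1$ points. Both contract to klt points of dihedral type, so we obtain a klt del Pezzo surface. The conditions defining $T$ are
\[
\textstyle\sum y_i=0,\qquad2y_i+h=0\ \ (i\le3),\qquad y_4+ah=0,\qquad mh=0 .
\]
The map $T\to\frac1m\Z/\Z$ given by $h$ is surjective with kernel $(\Z/2)^2$. So $T\cong\Z/2\times\Z/2m$.

Next use $C_i(\alpha_i,1)$ for $1\le i\le n$, where $n\ge2$, and contract only $S_0$. The new singularity is resolved by a $(-n)$-curve with chains of $\alpha_i-1$ $(-2)$-curves attached, so it is rational. By adjunction, the coefficient of $S_0$ in the pull-back of $K_Y$ is
\[
c=1+\frac{-2+\sum(1-1/\alpha_i)}{\sum1/\alpha_i},
\]
and $Y$ is del Pezzo if $c<2$. Here $h=0$, so $T=\{(y_i):\alpha_iy_i=0,\ \sum y_i=0\}$.

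The choice $(\alpha_i)=(2,2,2,2)$ gives a log canonical del Pezzo surface with $T\cong(\Z/2)^3$. The choice $(n_1,\dots,n_r,\prod n_j,1,\dots,1)$ gives $T\cong\prod\Z/n_j$, and $c<2$ once there are enough entries equal to $1$.

\subsection*{Contracting the graph of Frobenius}
Let $p$ be $2$ or $3$, and let $\Gamma$ be the curve $x=s^p$. For $1\le i\le n$ choose a pair $(\alpha_i,\beta_i)$ which is either $(1,0)$, or has $\alpha_i\ge1$ and $\beta_i=1$.

Blow up $p$ times in succession the point of $\Gamma$ over $x_i$, and let $E_i$ be the last exceptional curve. If $\beta_i=0$, put $C_i=E_i$. Otherwise blow up $E_i\cap\Gamma$, and then blow up $\alpha_i-1$ times the point where the newest curve meets $E_i$; let $C_i$ be the last curve. Along $C_i$ the functions $x-x_i$ and $x-s^p$ have orders $p\alpha_i$ and $p\alpha_i+\beta_i$. We now have $\Gamma^2=2p-pn-\sum\beta_i$.

Contract $\Gamma$ and all the components of these fibres except the $C_i$. One connected component of the exceptional locus consists of $\Gamma$ with chains of $\alpha_i-1$ $(-2)$-curves attached, and the others are chains. The result $Y$ is del Pezzo if the coefficient $c$ of $\Gamma$ in the pull-back of $K_Y$ is less than $2/p$. The group $T$ consists of the elements $\sum(x-x_i)\otimes y_i+(x-s^p)\otimes h$ with
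\[
ph=0,\qquad p\alpha_iy_i+\beta_ih=0,\qquad\textstyle h+\sum y_i=0 .
\]

We make the choices in Table~\ref{table:ex}, where $(1,0)^r$ stands for $r$ copies of $(1,0)$. All the singularities are klt, so $c<1$. For $p=3$ we have $c=\frac13$ and $c=\frac12$ respectively. In the last three rows, multiplying $h+\sum y_i=0$ by $3$, $4a$ and $4$ respectively gives $h=0$. The groups can then be read off.

\begin{table}[ht]
\caption{Examples in characteristics $2$ and $3$}\label{table:ex}
\begin{tabular}{l|lll}
$p$ & Pairs $(\alpha_i,\beta_i)$ & $\Gamma^2$ & Brauer group\\
\hline
$3$ & $(1,0)^3$ & $-3$ & $(\Z/3)^3$\\
$3$ & $(1,1),\ (1,0)^2$ & $-4$ & $(\Z/3)^2$\\
$2$ & $(a,1),\ (2a,1),\ (1,0)^r$ & $-2r-2$ & $\Z/2a\times(\Z/2)^r$\\
$2$ & $(2,1)^3,\ (1,0)^r$ & $-2r-5$ & $(\Z/4)^2\times(\Z/2)^r$
\end{tabular}
\end{table}

\begin{theorem}\label{thm:main}
Let $k$ be an algebraically closed field of any characteristic.
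\begin{enumerate}
\item The Brauer groups of klt del Pezzo surfaces over $k$ are exactly the groups in Table~\ref{table}.
\item The Brauer groups of log canonical del Pezzo surfaces over $k$ are exactly these groups together with $(\Z/2)^3$.
\item The Brauer groups of normal del Pezzo surfaces over $k$ are exactly the finite Abelian groups.
\end{enumerate}
In each case every group occurs for a surface of Picard number one, and every class is represented by an Azumaya algebra. The lists in \textup{(1)} and \textup{(2)} are unchanged if one allows all surfaces $Y$ underlying a klt, respectively log canonical, pair $(Y,B)$ with $-(K_Y+B)$ nef and big.

In the klt case there is a point $P\in Y$ such that every class in $\Br Y$ is Zariski-locally trivial on $Y\setminus\{P\}$. The classes which are Zariski-locally trivial on all of $Y$ form a subgroup with cyclic quotient.
\end{theorem}

\begin{proof}
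In all cases $\Br Y$ is finite by Proposition~\ref{prop:br}. Torsion classes on a projective scheme are represented by Azumaya algebras, by the theorem of Gabber and de~Jong~\cite{dJ}.

Let $(Y,B)$ be a del Pezzo pair. By Corollary~\ref{cor:irr} we may assume that $Y$ is rational. Then $\Br Y$ is dual to $T=(\Cl Y)_\tors$ by Corollary~\ref{cor:br}. Propositions~\ref{prop:fib}, \ref{prop:ram} and~\ref{prop:unram} show that $T$ is one of the stated groups, and the constructions above realise all the groups in (1)--(3). The assertions on local triviality follow from Corollary~\ref{cor:br} and Proposition~\ref{prop:loc}.
\end{proof}

\end{document}
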